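# Two trimers survive harmonic confinement of any strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Squeezing three identical bosons towards a plane removes the Efimov trimers level by level. Numerical calculations indicate that the two deepest levels survive, but the upper one can lie very close to the atom–dimer continuum, and no known principle keeps it bound. Here we prove that it stays bound. For the Gaussian separable attraction used to study this crossover, there are at least two trimers at every confinement frequency, coupling strength and interaction range. The ground state is moreover bound by more than three times the dimer binding energy. For an attraction of arbitrary shape, two trimers exist whenever its range is below a fixed fraction of both the oscillator length and the dimer size, whatever the ratio of these two lengths. The proof is analytic and retains all oscillator levels. It reduces the three-body problem to an inequality between moments of the dimer wavefunction.

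## I. Introduction

The number of bound states of three identical bosons depends sharply on dimension. Resonant interactions in three dimensions (3D) produce the infinite Efimov tower [1,2], whereas in two dimensions (2D) one finds two trimers, at $16.5$ and $1.27$ times the dimer energy [3]. A harmonic trap along one axis connects these limits.

Levinsen, Massignan and Parish [4] computed this quasi-2D spectrum for a Gaussian separable interaction. They found that the two deepest trimers persist under confinement, even where the 3D system has none. Their evidence is numerical and concerns $\mathcal C_z=|a_-|/l_z\le1$. Here $l_z$ is the oscillator length and $a_-$ is the scattering length at which the deepest 3D trimer appears. Later numerical studies, which compactify one dimension, give a similar picture [5,6]; see Ref. [7] for a review.

The two surviving states are on a different footing. Any attraction binds in 2D [8], which accounts for one trimer, and the ground-state energy is constrained by variational bounds such as that of Bruch and Sawada [9]. Neither argument protects the second trimer. In 3D, excited Efimov levels dissolve into the atom–dimer continuum in the zero-range theory [2], and the fate of the first one at finite range is a delicate matter [10,11]. In 2D, effective-range corrections can drive the excited trimer to threshold [12]. In one dimension, contact interactions give a single trimer [13]. Two three-boson bound states have been established on the square lattice at strong coupling [14], but we know of no corresponding theorem for the 3D–2D crossover.

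Here we prove that the second trimer exists throughout the parameter space of the model of Ref. [4]. This includes arbitrarily weak confinement, the range $\mathcal C_z>1$, and deeply bound dimers. We then remove the dependence on the model in the short-range regime.

Several of our tools are standard. We use the variational, or Birman–Schwinger, form of the Skorniakov–Ter-Martirosian (STM) equation [15–17], together with the unitary-pole bound on an attractive potential [18]. Expansions of the exchange kernel into terms of definite sign have been used in stability proofs for fermions [19]. The new ingredients are a positive expansion that is exact at any confinement and range, and the moment inequality that follows from it.

## II. Three bosons in a quasi-2D trap

We set $\hbar=m=1$, so that $l_z=\omega^{-1/2}$ for the trap $\frac12\omega^2z^2$. We remove the centre of mass and measure energies from the three-atom continuum. In the Jacobi coordinates $\mathbf r=\mathbf r_2-\mathbf r_3$ and $\boldsymbol\rho=(\mathbf r_2+\mathbf r_3-2\mathbf r_1)/\sqrt3$,

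$$
H=H_0-U_1-U_2-U_3,\qquad H_0=h_{\mathbf r}+h_{\boldsymbol\rho},\qquad h=-\nabla^2+\frac{\omega^2z^2}{4}-\frac\omega2 .
\tag{1}
$$

Here $U_1=U$ acts on $\mathbf r$. The other two pair terms follow from the cyclic permutation $P$, which rotates $(\mathbf r,\boldsymbol\rho)$ by $2\pi/3$.

We allow two kinds of nonzero attraction:

- a local potential $U(\mathbf r)\ge0$ that is even, bounded and of compact support;
- a separable potential $U=\gamma|\chi\rangle\langle\chi|$, where $\gamma>0$ and $\chi(\mathbf r)\ge0$ is even, integrable and square integrable.

Since two directions are free, $h-U$ has a ground state $\phi>0$ with energy $E_b<0$. Its vertex function is $q=U\phi=(h-E_b)\phi\ge0$. The spectrum of $H$ below $E_b$ is discrete (Appendix A). By a trimer we mean a bosonic eigenstate with energy below $E_b$, counted with multiplicity.

The Hamiltonian of Ref. [4] has the form factor $\chi(\mathbf k)=e^{-k^2/\Lambda^2}$, for which $1/a=\Lambda/\sqrt{2\pi}-4\pi/\gamma$. We treat it exactly, without the simplification of the in-plane form factor made in the numerical work there.

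**Theorem 1.** *For the Gaussian separable interaction and all $\gamma,\Lambda,\omega>0$, there are at least two trimers. The lowest has energy below $3E_b$.*

For a general interaction, define the range $R$ by $R^2=\int r^2q\,/\int q$. If $U$ vanishes beyond $r_0$, then $R\le r_0$.

**Theorem 2.** *There is an absolute constant $c_0>0$ such that every attraction of either kind has at least two trimers whenever $R^2\max(|E_b|,\omega)\le c_0$.*

From now on we choose the unit of length so that $E_b=-1$.

### A. Variational STM equation

For $E<0$ let $G_E=(H_0-E)^{-1}$. For real atom–pair wavefunctions $f,f'$ of $\boldsymbol\rho$, define the exchange and direct forms

$$
\begin{aligned}
X_E(f,f')&=\tfrac12\langle q\otimes f|(P+P^{-1})G_E|q\otimes f'\rangle,\\
D_E(f,f')&=\langle q|\phi\rangle\langle f|f'\rangle-\langle q\otimes f|G_E|q\otimes f'\rangle .
\end{aligned}
\tag{2}
$$

The state $\Psi=G_E(1+P+P^{-1})\,q\otimes f$ is bosonic because $q$ is even, and it satisfies $\langle\Psi|H_0-E|\Psi\rangle=3\langle\Psi|q\otimes f\rangle$. Expanding $\|U_1^{1/2}(\Psi-\phi\otimes f)\|^2\ge0$ gives

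$$
\langle\Psi|U_1|\Psi\rangle\ge2\langle\Psi|q\otimes f\rangle-\langle q|\phi\rangle\|f\|^2 .
$$

The three pair terms contribute equally, so

$$
\langle\Psi|H-E|\Psi\rangle\le-3\,[\,2X_E(f,f)-D_E(f,f)\,].
\tag{3}
$$

At the threshold $E=-1$ we drop the subscript. There $\phi=(h+1)^{-1}q$, and hence

$$
D(f,f)=\int_0^\infty dt\,e^{-t}\langle q|e^{-th}|q\rangle\langle f|1-e^{-th}|f\rangle,
\qquad 0\le D(f,f)\le\|\phi\|^2\langle f|h|f\rangle .
\tag{4}
$$

### B. Gaussian states and the threshold criterion

Let $\hat a^\dagger$ create one quantum of motion along $z$, and let $\mathbf k_\parallel$ be the in-plane momentum. We use the Gaussian states

$$
|s,\eta\rangle\propto e^{-sk_\parallel^2}\otimes e^{-\eta\hat a^{\dagger2}/2}|0\rangle,
\qquad
\langle s,\eta|s',\eta'\rangle=\frac1{(s+s')\sqrt{1-\eta\eta'}},
$$

where the second formula fixes the normalisation. The form factor of Theorem 1 is a multiple of $\chi=|s,\eta\rangle$ with $s=\Lambda^{-2}$ and $\eta=(1-\omega s)/(1+\omega s)\in(-1,1)$. The limit $\delta=|0,1\rangle$ is a multiple of the Dirac function. In either case, write

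$$
\chi_\beta=e^{-\beta h}\chi=|s+\beta,\eta e^{-2\omega\beta}\rangle,
\qquad
K(T)=\langle\chi|e^{-Th}|\chi\rangle=\frac1{(2s+T)\sqrt{1-\eta^2e^{-2\omega T}}}.
\tag{5}
$$

One of our two trial functions describes an atom at rest relative to the dimer. We approximate it by

$$
e_L=\frac1{\ln L}\int_L^{L^2}\chi_\beta\,d\beta .
$$

Since $K'(T)=O(T^{-2})$ at large $T$,

$$
\langle e_L|h|e_L\rangle=-\frac1{(\ln L)^2}\int_L^{L^2}\!\!\int_L^{L^2}K'(\beta+\beta')\,d\beta\,d\beta'=O(1/\ln L).
$$

Thus $D(e_L,e_L)\to0$ by Eq. (4). We write $e$ in place of $e_L$ for limits taken along a sequence $L\to\infty$.

**Lemma.** *Suppose that $X(f,e)$ and $X(e,e)>0$ exist, and that*

$$
\Delta\equiv2\min_{y\in\mathbb R}X(f+ye,f+ye)-D(f,f)>0 .
\tag{6}
$$

*Then there are at least two trimers.*

*Proof.* The Cauchy–Schwarz inequality for $D$ gives $D(f,e_L)\to0$. The $2\times2$ matrix of $2X-D$ on $(f,e_L)$ therefore converges to a matrix with diagonal entry $2X(e,e)>0$ and Schur complement $\Delta>0$. It is thus positive definite for some finite $L$. By Eq. (3), $H+1$ is negative definite on a two-dimensional bosonic subspace, and the min–max principle applies. ∎

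## III. Trimer spectrum at arbitrary confinement

We now prove Theorem 1, normalising the dimer so that $q=\chi$.

### A. Positivity of the exchange kernel

The Gaussian integrals of Appendix B give

$$
\langle\chi\otimes\chi_\beta|P^{\pm1}e^{-tH_0}|\chi\otimes\chi_{\beta'}\rangle
=\frac{K(t+\beta)\,K(t+\beta')}{(1-\xi\xi'/4)\sqrt{1-\zeta\zeta'/4}},
\tag{7}
$$

where

$$
\xi=\frac{\beta}{2s+t+\beta},\qquad
\zeta=\frac{\sqrt v\,(1-e^{-2\omega\beta})}{1-ve^{-2\omega\beta}},\qquad
v=\eta^2e^{-2\omega t}.
$$

Primes denote $\beta\to\beta'$. Both $\xi$ and $\zeta$ lie in $[0,1]$.

For a superposition $f=\int w(\beta)\chi_\beta\,d\beta$, put

$$
I_{jl}(t;f)=\int w(\beta)K(t+\beta)\,\xi^j\zeta^l\,d\beta .
$$

Let $\overline{(\cdots)}=\int_0^\infty e^{-t}(\cdots)\,dt$. Expanding the denominator of Eq. (7) yields

$$
X(f,f')=\sum_{j,l\ge0}4^{-j}16^{-l}\binom{2l}{l}\;\overline{I_{jl}(f)\,I_{jl}(f')} .
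\tag{8}
$$

The coefficients are positive and sum to $(4/3)^{3/2}$. Any term may therefore be dropped in a lower bound on $X(f,f)$, even when $w$ changes sign.

As $\beta\to\infty$, we have $\beta K(t+\beta)\to1$, $\xi\to1$ and $\zeta\to\sqrt v$. Hence $I_{jl}(t;e_L)\to v^{l/2}$, with a bound uniform in $t$, $j$ and $l$. Dominated convergence gives the limits needed in the Lemma. In particular, $I_{j0}(t;e)=1$ and $X(e,e)\ge4/3$.

### B. Reduction to the dimer

As the second trial function we take the dimer wavefunction itself, now in the atom–pair coordinate:

$$
f=\phi=\int_0^\infty e^{-\beta}\chi_\beta\,d\beta .
$$

Let $\nu$ be the spectral measure of $h$ in the state $\phi$, and define the moments

$$
M_n=\int\theta^n\,d\nu(x),\qquad\theta=\frac{x}{1+x},\qquad S=\sum_{n\ge0}M_n^2 .
$$

Write $I_j=I_{j0}(t;\phi)$. Then $I_0=\int(1+x)e^{-tx}d\nu(x)$, which is bounded in $t$. The identity $1-\theta\theta'=(1+x+x')/[(1+x)(1+x')]$ gives

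$$
\overline{I_0}=M_0,\qquad
\overline{I_0^2}=\iint\frac{d\nu\,d\nu'}{1-\theta\theta'}=S .
\tag{9}
$$

The same identity, used in Eq. (4), gives

$$
D(\phi,\phi)=\iint\frac{(1+x)\,x'}{1+x+x'}\,d\nu\,d\nu'
=\iint\frac{\theta'\,d\nu\,d\nu'}{1-\theta\theta'}
=\sum_{n\ge0}M_nM_{n+1}.
\tag{10}
$$

Now keep only the terms with $l=0$ in Eq. (8). We evaluate the $j=0$ term exactly. To the terms with $j\ge1$, whose total weight is $1/3$, we apply Jensen's inequality. With $N=3\sum_{j\ge1}4^{-j}\,\overline{I_j}$, this gives

$$
\begin{aligned}
X(\phi+ye,\phi+ye)&\ge\sum_{n\ge1}M_n^2+(M_0+y)^2+\tfrac13(N+y)^2\\
&\ge\sum_{n\ge1}M_n^2+\tfrac14(M_0-N)^2
\end{aligned}
\tag{11}
$$

for all $y$. Summing the geometric series in $N$, we find

$$
M_0-N=\int_0^\infty\!\!\int_0^\infty dt\,d\beta\;e^{-t-\beta}K(t+\beta)\,\psi(\xi),
\qquad\psi(\xi)=\frac{4(1-\xi)}{4-\xi}.
\tag{12}
$$

The same integral without $\psi$ equals $M_0$. The function $\psi$ is decreasing, and $\xi\le\beta/T$ with $T=t+\beta$. At fixed $T$, the ratio $\beta/T$ is uniformly distributed on $[0,1]$. Consequently, whatever the function $K$,

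$$
M_0-N\ge gM_0,\qquad g=\int_0^1\psi(\xi)\,d\xi=4-12\ln\tfrac43=0.54781\ldots
\tag{13}
$$

Note that $g^2>3/10$.

### C. The two trimers

Combining Eqs. (10), (11) and (13), we obtain

$$
\Delta\ge\frac3{20}M_0^2+2\sum_{n\ge1}M_n^2-\sum_{n\ge0}M_nM_{n+1}.
$$

The trap, the coupling and the range now enter only through the sequence $M_n$. The right-hand side is positive for *every* nonzero square-summable sequence. Indeed, $M_nM_{n+1}\le\frac17M_n^2+\frac74M_{n+1}^2$, so that

$$
\Delta\ge\frac1{140}M_0^2+\frac3{28}\sum_{n\ge1}M_n^2\ge\frac S{140}>0 .
\tag{14}
$$

The Lemma yields two trimers.

For the ground state, use Eq. (3) with $E=-3$ and $f=\phi$. The expansion (8) holds with $e^{-t}$ replaced by $e^{-3t}$. Its $j=l=0$ term and Eq. (2) give

$$
X_{-3}(\phi,\phi)\ge\iint\frac{(1+x)(1+x')}{3+x+x'}\,d\nu\,d\nu',
\qquad
D_{-3}(\phi,\phi)=\iint\frac{(1+x)(2+x')}{3+x+x'}\,d\nu\,d\nu' .
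$$

Therefore

$$
2X_{-3}(\phi,\phi)-D_{-3}(\phi,\phi)\ge\iint\frac{(1+x)\,x'}{3+x+x'}\,d\nu\,d\nu'>0,
$$

and the ground state lies below $3E_b$. This completes the proof of Theorem 1. ∎

The factor 3 is optimal. In fixed units, $H\ge-3\gamma\|\chi\|^2$, while $E_b\le-\gamma\|\chi\|^2+O(1)$ as $\gamma\to\infty$.

## IV. Interactions of general shape

To prove Theorem 2, we compare $q$ with the contact vertex $\delta$. Let $X^\delta$ and $D^\delta$ be the forms given by Eqs. (8) and (4) for $q=\chi=\delta$, and build $e_L$ from $\delta_\beta=e^{-\beta h}\delta$.

The trial function of Sec. III is now too singular, so we smooth it:

$$
f_b=\int_0^\infty e^{-\beta}\,\delta_{b+\beta}\,d\beta .
$$

With $\nu$ redefined as in Appendix C, Eqs. (9) and (11) remain valid. Since $0\le I_{jl}\le I_0$, we also have $X^\delta(f_b,f_b)\le(4/3)^{3/2}S$. Appendix C shows that one absolute constant $b>0$ gives

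$$
\Delta^\delta\ge\frac S{200}\qquad\text{for all }\omega>0 .
\tag{15}
$$

This uniformity in $\omega$ is what carries the argument through the whole crossover.

Next, normalise $q$ so that it is an average of translates of $\delta$ with respect to a probability density. That density has second moment $R^2$. Appendix D shows that

$$
D(f_b,f_b)\le D^\delta(f_b,f_b),\qquad
(1-\epsilon)X^\delta(f,f')\le X(f,f')\le X^\delta(f,f')
\tag{16}
$$

for $f,f'\in\{f_b,e_L\}$ and $L\ge b$. Here $\epsilon=CR^2(\omega+1/b)$ with an absolute constant $C$.

We pass to a sequence $L\to\infty$ along which these matrix elements converge, and assume $\epsilon\le1/2$. Then $X(e,e)>0$. Positivity of $X^\delta$ gives $X^\delta(f_b,e)^2\le X^\delta(f_b,f_b)X^\delta(e,e)$, and so

$$
\begin{aligned}
\Delta&\ge2(1-\epsilon)X^\delta(f_b,f_b)-\frac{2X^\delta(f_b,e)^2}{(1-\epsilon)X^\delta(e,e)}-D^\delta(f_b,f_b)\\
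&\ge\Delta^\delta-6\epsilon\,X^\delta(f_b,f_b)\ge\Big(\frac1{200}-10\epsilon\Big)S .
\end{aligned}
$$

This is positive once $R^2\max(1,\omega)$ is below an absolute constant. The Lemma then proves Theorem 2. ∎

## V. Consequences for confined gases

In the model of Ref. [4], neither of the two lowest levels can reach the atom–dimer continuum as the scattering length or the trap is varied. Any level that enters or leaves the continuum must be the third or a higher one. This holds for arbitrarily weak confinement and at every positive scattering length the model can realise, including those beyond the reach of the zero-range theory. Removing an atom from the ground-state trimer always costs more than $2|E_b|$.

Theorem 2 shows that, for short-range attractions, the second trimer does not rely on the Gaussian form factor or on the value of $a_-$ that it produces. Both theorems also apply to three equal-mass fermions in distinct internal states with equal pair interactions, since a symmetric spatial state can be combined with an antisymmetric internal state.

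The argument extends to mixtures. Consider two identical bosons of mass $m_h$ that do not interact with each other. Let each attract a third atom of mass $m_l$ through a Gaussian separable potential, with the same trap frequency for both species.

In mass-scaled coordinates, the factors $1/4$ in Eq. (7) become $\alpha=[m_h/(m_h+m_l)]^2$. There is only one exchange term, so $2X-D$ becomes $X-D$. In Eq. (11), the terms with $j\ge1$ have weight $\alpha/(1-\alpha)$, and minimising over $y$ gives the coefficient $\alpha$ in place of $1/4$. Using $M_nM_{n+1}\le(M_n^2+M_{n+1}^2)/2$, we find

$$
\Delta\ge\Big(\alpha g_\alpha^2-\frac12\Big)M_0^2,\qquad
g_\alpha=\int_0^1\frac{1-\xi}{1-\alpha\xi}\,d\xi=\frac1\alpha\Big[1+\frac{1-\alpha}\alpha\ln(1-\alpha)\Big].
$$

The product $\alpha g_\alpha^2$ increases with $\alpha$ and equals $0.504\ldots$ at $m_h/m_l=11$. Two trimers therefore exist at every coupling and confinement when $m_h/m_l\ge11$. This range includes the Rb–Li and Cs–Li mass ratios.

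## VI. Conclusions and outlook

We have proved that two trimers persist for all parameters of the Gaussian separable model. For any short-range attraction of the kinds considered, they persist uniformly across the 3D–2D crossover. Numerical solutions find exactly two trimers in the 2D limit and at $\mathcal C_z=1$ [3,4], so no larger uniform lower bound is expected.

Our results concern existence. We have not bounded from below the distance of the second trimer from the continuum, which may be very small, and we have not evaluated $c_0$. We have also not treated repulsive cores, closed channels, or losses to deeply bound dimers.

It remains open whether every radially decreasing local attraction supports two confined trimers at all strengths and ranges. Only the expansion (8) uses the Gaussian shape, whereas the moment identities (9) and (10) hold for any interaction. A general lower bound on the exchange term would thus be the natural next step, as would an analogous bound for the two tetramers anticipated in Ref. [4].

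## Appendix A: Continuum threshold

For $E<E_b$, consider the $3\times3$ Birman–Schwinger operator with blocks $U_i^{1/2}G_EU_j^{1/2}$. Its diagonal blocks have norm below one, because $H_0-U_i\ge E_b$.

For $i\ne j$ and $t>0$, the operator $U_i^{1/2}e^{-tH_0}U_j^{1/2}$ is Hilbert–Schmidt. In the local case, its kernel is bounded by a multiple of the free heat kernel, and two pair separations fix the configuration. In the separable case, the same change of coordinates shows that the partial matrix element $\langle\chi_{t/2}|P|\chi_{t/2}\rangle$ has a square-integrable kernel.

Integrating over $t$ with weight $e^{Et}$ shows that the off-diagonal blocks are compact. Only finitely many eigenvalues of the Birman–Schwinger operator can therefore exceed one. Hence $H$ has a finite-dimensional spectral subspace below each $E<E_b$.

## Appendix B: Exchange kernel

A Gaussian in both Jacobi coordinates has the form $e^{-\mathbf k^T\mathsf A\mathbf k}\otimes e^{-\hat{\mathbf a}^{\dagger T}\mathsf Q\hat{\mathbf a}^\dagger/2}|0\rangle$, with real symmetric $2\times2$ matrices $\mathsf A$ and $\mathsf Q$. In our normalisation, two such states have overlap

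$$
[\det(\mathsf A+\mathsf A')]^{-1}\,[\det(1-\mathsf Q\mathsf Q')]^{-1/2}.
$$

The propagator $e^{-tH_0}$ maps $\mathsf A\to\mathsf A+t$ and $\mathsf Q\to e^{-2\omega t}\mathsf Q$.

Let $\mathbf n$ be the unit vector along the $\boldsymbol\rho$ axis of the Jacobi plane, and let $\mu=e^{-2\omega\beta}$. The state $\chi\otimes\chi_\beta$ has

$$
\mathsf A=s+\beta\,\mathbf n\mathbf n^T,\qquad\mathsf Q=\eta\,[1-(1-\mu)\mathbf n\mathbf n^T].
$$

The permutation $P^{\pm1}$ replaces $\mathbf n$ by $\mathbf n'$, with $(\mathbf n\cdot\mathbf n')^2=1/4$. Setting $\tau=2s+t$, we obtain

$$
\begin{aligned}
\det(\mathsf A+\mathsf A'+t)&=(\tau+\beta)(\tau+\beta')-\tfrac14\beta\beta',\\
\det(1-e^{-2\omega t}\mathsf Q\mathsf Q')&=1-v\big[\mu+\mu'+\tfrac14(1-\mu)(1-\mu')\big]+v^2\mu\mu'\\
&=(1-v\mu)(1-v\mu')-\tfrac14v(1-\mu)(1-\mu').
\end{aligned}
$$

Since $K(t+\beta)=(\tau+\beta)^{-1}(1-v\mu)^{-1/2}$, this is Eq. (7). The result also holds for $s=0$ and $\eta=1$, provided $t,\beta,\beta'>0$.

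## Appendix C: Uniform bound for the contact vertex

In this appendix $0<b\le1/2$, and $C$ denotes constants independent of $b$ and $\omega$. For $\chi=\delta$,

$$
K(T)=\int_0^\infty e^{-Tx}J(x)\,dx,\qquad J(x)=\sum_{0\le l\le x/2\omega}4^{-l}\binom{2l}{l}.
$$

By Stirling's formula,

$$
C^{-1}\big(1+\sqrt{x/\omega}\big)\le J(x)\le C\big(1+\sqrt{x/\omega}\big).
\tag{C1}
$$

Define the moments $M_n$ using $d\nu=J(x)e^{-bx}(1+x)^{-2}dx$. Then $I_0(t;f_b)=\int(1+x)e^{-tx}d\nu$, so Eqs. (9) and (11) hold as before. In particular,

$$
S=\iint\frac{J(x)J(x')\,e^{-b(x+x')}\,dx\,dx'}{(1+x)(1+x')(1+x+x')}
\ge C^{-1}\Big[1+\frac{\ln(1/b)}\omega\Big].
\tag{C2}
$$

The two terms come from the regions $x,x'\le1$ and $1\le x\le1/b$, $x\le x'\le2x$. The smoothing changes Eqs. (10) and (13), and we bound the two changes in turn.

*Direct term.* Equation (4) gives

$$
D^\delta(f_b,f_b)=\iint\frac{J(x)J(x')\,x'e^{-2bx'}\,dx\,dx'}{(1+x)(1+x')^2(1+x+x')} .
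$$

The sum $\sum_nM_nM_{n+1}$ is the same integral with $e^{-b(x+x')}$ in place of $e^{-2bx'}$. We use the two inequalities

$$
e^{-2bx'}-e^{-b(x+x')}\le e^{-bx'}\min(1,bx),\qquad1+x+x'\ge(1+x)^{3/4}(1+x')^{1/4}.
$$

Together with Eqs. (C1) and (C2), they give

$$
\begin{aligned}
D^\delta(f_b,f_b)-\sum_nM_nM_{n+1}
&\le\int\frac{J(x)\min(1,bx)}{(1+x)^{7/4}}dx\int\frac{J(x')e^{-bx'}}{(1+x')^{5/4}}dx'\\
&\le C\big(b^{3/4}+\omega^{-1/2}b^{1/4}\big)\big(1+\omega^{-1/2}b^{-1/4}\big)\\
&\le C\big(b^{1/2}+\omega^{-1}\big)\le\frac{CS}{\ln(1/b)} .
\end{aligned}
\tag{C3}
$$

*Exchange term.* Equation (12) now contains $K(b+T)$ and $\xi=(b+\beta)/(b+T)$, where $T=t+\beta$. Thus $\xi-\beta/T\le b/(b+T)$. Also $|\psi'|\le4/3$ on $[0,1]$, and $K(T)\le C(T^{-1}+\omega^{-1/2}T^{-3/2})$. It follows that

$$
\begin{aligned}
M_0-N&\ge gM_0-\frac{4b}3\int_0^\infty e^{-T}K(b+T)\,dT\\
&\ge gM_0-Cb^{1/2}\big(1+\omega^{-1/2}\big)\ge gM_0-C\sqrt{bS}.
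\end{aligned}
$$

Since $M_0\le\sqrt S$, this implies

$$
(M_0-N)^2\ge g^2M_0^2-C\sqrt b\,S .
\tag{C4}
$$

Inserting Eqs. (C3) and (C4) into the derivation of Eq. (14) gives $\Delta^\delta\ge S/140-CS/\ln(1/b)$. A sufficiently small absolute $b$ yields Eq. (15).

## Appendix D: Finite range

The kernel of $e^{-th}$ is a positive centred Gaussian in its two arguments, so it is largest when both vanish. Hence $\langle q|e^{-th}|q\rangle\le K(t)$, and Eq. (4) gives the first inequality in Eq. (16).

For the exchange term, take $\beta,\beta'\ge b$. In Eq. (7), displace the two contact vertices to pair separations $\mathbf r$ and $\mathbf r'$. The matrix element is then an integral of $e^{-\mathcal A}$ over $\boldsymbol\rho$ and $\boldsymbol\rho'$, where $\mathcal A$ is a non-negative quadratic form in $(\mathbf r,\mathbf r',\boldsymbol\rho,\boldsymbol\rho')$. Completing the square shows that the displacement multiplies the matrix element by $e^{-\mathcal A_{\min}}\le1$, where $\mathcal A_{\min}$ is the minimum over $\boldsymbol\rho$ and $\boldsymbol\rho'$.

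To bound this minimum, choose $\boldsymbol\rho$ and $\boldsymbol\rho'$ so that the initial and final three-atom configurations coincide. These linear conditions give $\rho^2+\rho'^2\le C(r^2+r'^2)$. The relevant exponents are

$$
e^{-th}(\mathbf x,\mathbf x)\propto e^{-\frac\omega2\tanh(\omega t/2)\,z^2},\qquad
\delta_\beta(\mathbf x)\propto e^{-x_\parallel^2/4\beta-\frac\omega4\coth(\omega\beta)\,z^2}.
$$

Because $\omega\coth(\omega\beta)\le\omega+1/b$, we obtain

$$
\mathcal A_{\min}\le C(\omega+1/b)(r^2+r'^2),
$$

uniformly in $t$, $\beta$ and $\beta'$.

Finally, use $e^{-\mathcal A_{\min}}\ge1-\mathcal A_{\min}$ and average over $\mathbf r$ and $\mathbf r'$. Both $f_b$ and $e_L$ are positive superpositions of states $\delta_\beta$ with $\beta\ge b$. Integrating over $t$, $\beta$ and $\beta'$ therefore gives the remaining inequalities in Eq. (16).
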